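\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Hab}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[A Converse Theorem for Fishburn Congruences]{A Converse Theorem for Congruences of Fishburn Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The congruences for the Fishburn numbers come from a ``strange identity'' between a series $\sum f_n(q)(q;q)_n$ and a partial theta function. We prove that, conversely, the full family of such congruences modulo prime powers forces a strange identity. The only other hypothesis is a growth condition, which cannot be dropped and which holds for the Kashaev invariant of every knot and the unified Witten--Reshetikhin--Turaev invariant of every integral homology sphere. If a sparse set of the congruences fails, the strange identity still holds up to a Laurent polynomial.
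\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Write $(A;q)_n=(1-A)(1-Aq)\cdots(1-Aq^{n-1})$. The Habiro ring $\Hab=\varprojlim\Z[q]/((q;q)_n)$ of \cite{H1} consists of the series
\begin{equation}
\label{habiro}
f(q)=\sum_{n=0}^\infty f_n(q)(q;q)_n,\qquad f_n(q)\in\Z[q].
\end{equation}
It contains $\Z[q,q^{-1}]$, and each of its elements has a formal Taylor expansion at every root of unity. For $s\in\Z$ define integers $\xi_{f,s}(n)$ by
$$
\sum_{n=0}^\infty\xi_{f,s}(n)q^n=(1-q)^sf(1-q).
$$
For $F(q)=\sum_{n\ge0}(q;q)_n$ and $s=0$ these are the Fishburn numbers $\xi(n)$.

Andrews and Sellers \cite{AS} found that $\xi(n)$ satisfies congruences such as $\xi(5n+4)\equiv0\pmod5$ for half of all primes. Garvan \cite{Gar} extended them to the shifted numbers, and Straub \cite{St} and Ahlgren and Kim \cite{AK} extended them to prime powers. In particular, with $f=F$ and $(a,b)=(24,1)$, we have for all $r,n\ge1$
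\begin{equation}
\label{cong}
\xi_{f,s}(p^rn-1)\equiv0\pmod{p^r}\qquad\text{whenever}\quad\leg{b-a(s+1)}{p}=-1.
\end{equation}
The proofs start from Zagier's strange identity \cite{Z}
$$
F(q)\ \text{``$=$''}\ -\frac12\sum_{x=1}^\infty x\leg{12}{x}q^{(x^2-1)/24}.
$$
In general, given integers $a\ge1$ and $b$, we call $f$ {\it strange of type} $(a,b)$ if there is a partial theta function
\begin{equation}
\label{theta}
\Theta(q)=\sum_{x=0}^\infty c(x)q^{(x^2-b)/a}
\end{equation}
such that, for every root of unity $\zeta$, the formal series $f(\zeta e^{-\tau})$ is the asymptotic expansion of $\Theta(\zeta e^{-\tau})$ as $\tau\to0^+$. Here $c(x)=0$ unless $x^2\equiv b\pmod a$, and for large $x$ the function $c$ agrees with a quasi-polynomial, that is, a polynomial with periodic coefficients.

It is now well understood that strange identities produce congruences. Guerzhoy, Kent and Rolen \cite{GKR} derived congruences for the expansions of partial theta functions, and Ahlgren, Kim and Lovejoy \cite{AKL} extended the key dissection lemma of \cite{AS} to a general class of strange series. Torus knots supply many examples \cite{BB,CG}. All of this work takes the partial theta function as given. It leaves open whether the congruences can have any other cause, and so whether they should be expected for other knots and other $q$-series.

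We shall show that there is no other cause. Call $f\in\Hab$ {\it tame} if there is a constant $\kappa$ such that, for every large prime $p$ and every $\zeta$ with $\zeta^p=1$,
\begin{equation}
\label{tame}
\left|\text{coefficient of $\tau^k$ in $f(\zeta e^\tau)$}\right|\le C_p\,p^{\kappa k}\,k!\qquad(k\ge0).
\end{equation}
The constants $C_p$ are unrestricted. Our main result is that
\begin{quote}
{\it a tame series satisfies \eqref{cong} for all large primes $p$ if and only if it is strange of type $(a,b)$.}
\end{quote}
The quasi-polynomial that we obtain is odd. So, apart from finitely many terms, $\Theta$ is a combination of derivatives of Eichler integrals of unary theta series, which are the quantum modular forms of \cite{LZ,Z}. No modularity or functional equation is assumed of $f$.

This is part of Theorem \ref{mainthm}, which also gives the converse of the theorem of Ahlgren, Kim and Lovejoy, and which allows up to $p/(\log p)^2$ classes of $s$ to violate \eqref{cong} for every $p$, at the cost of a Laurent polynomial. Theorem \ref{half} shows that the proportion $1/2$ of classes $s$ occurring in \eqref{cong} is the largest possible for a tame series that is not a Laurent polynomial.

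Section \ref{background} collects the lemmas, of which Lemma \ref{count} is the central one. The two theorems are proved in Section \ref{main}. In Section \ref{examples} we verify tameness for the invariants of all knots and integral homology spheres, and we show that the main theorem is false without it. Section \ref{conclusion} lists some questions that remain.

\section{Background Lemmas}
\label{background}

The letters $p$ and $\ell$ always denote primes. Following \cite{AS}, dissect the partial sums of \eqref{habiro} as
$$
\sum_{n=0}^Nf_n(q)(q;q)_n=\sum_{i=0}^{p-1}q^iA_p(N,i,q^p).
$$
We say that $f$ {\it omits} the class $i$ modulo $p$ if $(1-q)^n$ divides $A_p(pn-1,i,q)$ for all $n\ge1$. Thus \cite[Lemma 2.5]{AS} says that $F$ omits each class that contains no pentagonal number.

Let $\phi(y)$ be a quasi-polynomial on $\Z$ of period $N$ and degree less than $k$. The additive map $q^y\mapsto\phi(y)$ kills the multiples of $(1-q^N)^k$, and hence those of $(q;q)_{Nk}$. It therefore extends to $\Hab$, and we write $\ip f\phi$ for its value at $f$. This number is an integer linear combination of values of $\phi$. We have
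$$
f(\zeta e^\tau)=\sum_{k\ge0}\ip f{\zeta^yy^k}\frac{\tau^k}{k!},\qquad
\xi_{f,s}(n)=(-1)^n\ip f{\binom{y+s}{n}}.
$$
If $\ip f\phi=0$ for all $\phi$, then $f=0$. Also, $f$ omits $i$ modulo $p$ if and only if $\ip f{\one_{i+p\Z}\,y^k}=0$ for all $k$.

By a {\it measure} on a compact subset of $\C_\ell$ we mean a bounded linear functional on its continuous $\C_\ell$-valued functions. Polynomials are dense among these functions \cite{K}, so a measure is determined by its moments. The second assertion of our first lemma is a form of Habiro's injectivity theorem \cite{H1}.

\begin{lemma}
\label{measure}
Let $f\in\Hab$ and let $\phi:\Z\to\Z$ be periodic. There is a $\Z_\ell$-valued measure $\nu_{\phi,\ell}$ on $\Z_\ell$ such that $\int\psi\,d\nu_{\phi,\ell}=\ip f{\phi\psi}$ for every rational-valued quasi-polynomial $\psi$ whose period is a power of $\ell$. If $\ip f{\phi y^k}=0$ for all $k$, then $\ip f{\phi\psi}=0$ for every quasi-polynomial $\psi$. The support of $\nu_{\phi,\ell}$ is contained in that of $\nu_{1,\ell}$.
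\end{lemma}

\begin{proof}
The functions $\psi$ in the first assertion are dense in $C(\Z_\ell,\Q_\ell)$, and $|\ip f{\phi\psi}|_\ell\le\sup|\psi|_\ell$. This gives the measure. If all $\ip f{\phi y^k}$ vanish, then $\nu_{\phi,\ell}=0$, so the same hypothesis holds for $\phi\one_{j+\ell^r\Z}$. Repeating this with each prime factor of the period of $\psi$ gives the second assertion. The third follows by applying the second to the indicator function of a ball that misses the support of $\nu_{1,\ell}$.
\end{proof}

One direction of the next lemma is essentially the argument of \cite{St}.

\begin{lemma}
\label{omit}
The series $f$ omits $i$ modulo $p$ if and only if $\xi_{f,s}(p^rn-1)\equiv0\pmod{p^r}$ for all $r,n\ge1$ and all $s\equiv-1-i\pmod p$.
\end{lemma}

\begin{proof}
Let $\nu$ be the restriction of $\nu_{1,p}$ to $i+p\Z_p$, so that $f$ omits $i$ exactly when $\nu=0$. Outside this class $y+s+1$ is a unit, and
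$$
(y+s+1)\binom{y+s}{p^rn-1}=p^rn\binom{y+s+1}{p^rn}.
$$
Hence $\xi_{f,s}(p^rn-1)\equiv\pm\int\binom{y+s}{p^rn-1}d\nu\pmod{p^r}$, which gives the congruences if $\nu=0$.

If $\nu\ne0$, let $v$ be the least valuation of the measure of a ball. By subdividing, we find $r>v$ and an integer $u\equiv i\pmod p$ such that $\nu(u+p^r\Z_p)$ has valuation $v$. Take $s=-1-u$. By Lucas's theorem, $\binom{y+s}{p^r-1}$ is congruent modulo $p$ to the indicator function of $u+p^r\Z_p$. So $\xi_{f,s}(p^r-1)$ has valuation $v<r$.
\end{proof}

We next make quantitative use of omitted classes. A {\it sieve} is a family of monic polynomials $W_\ell\in\Z[y]$, one for each prime, with degrees $\sigma_\ell\ge1$ tending to infinity. Let $I_\ell$ be the ideal $(\ell,W_\ell)$ of $\Z[y]$, and put
$$
d_n=\prod_\ell\ell^{\lfloor n/\sigma_\ell\rfloor}.
$$
These numbers are a simplified form of Bhargava's factorials \cite{Bh}. An additive map $\lambda:\Z[y]\to\Z$ is {\it sifted} if $\lambda(I_\ell^k)\subseteq\ell^k\Z$ for all $\ell$ and $k$. We extend such maps linearly to $\Q[y]$.

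\begin{lemma}
\label{basis}
There are polynomials $B_n=\sum_{m\le n}\beta_{n,m}y^m/d_m$, with $\beta_{n,n}=1$ and $|\beta_{n,m}|\le1$, such that $d_nB_n\in I_\ell^{\lfloor n/\sigma_\ell\rfloor}$ for all $\ell$. If $\lambda$ is sifted, then so is $P\mapsto\lambda(B_nP)$. If moreover $\lambda(y^m)=0$ for $m<n$, then $d_n$ divides $\lambda(y^n)$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem there is a monic polynomial of degree $n$ which, for each $\ell$, is congruent to $y^{n-e\sigma_\ell}W_\ell^e$ modulo $\ell^e$, where $e=\lfloor n/\sigma_\ell\rfloor$. Divide it by $d_n$, and subtract suitable integer multiples of $B_{n-1},\dots,B_0$ in turn. This gives $B_n$. The second assertion is then clear, and the third follows from $\lambda(B_n)\in\Z$.
\end{proof}

Now fix real numbers $R,\kappa\ge1$ and a finite set $\PP$ of primes with
\begin{equation}
\label{many}
\sum_{p\in\PP}\frac{\log p}{p}\ge(2\kappa+2)(1+\log R).
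\end{equation}
Such a set can be chosen among arbitrarily large primes. Suppose that for $p\in\PP$ we have $W_p=\prod_{j\in S_p}(y-j)$, where $S_p\subseteq\{0,\dots,p-1\}$ has at least two elements. For $H\ge1$, we say that a sifted map $\lambda$ has {\it height at most} $H$ if $|\lambda(y^n)|\le HR^nd_n$ for all $n$, and if for each $p\in\PP$ it is a sum of sifted maps $\lambda_{p,j}$, $j\in S_p$, with
\begin{equation}
\label{pieces}
\lambda_{p,j}\bigl((y-j)^n\bigr)\in p^n\Z,\qquad|\lambda_{p,j}(y^n)|\le Hp^{\kappa n}d_n\qquad(n\ge0).
\end{equation}

The following lemma plays congruences against size, in the tradition of the holonomy theorems of Perelli and Zannier \cite{PZ} and of Calegari, Dimitrov and Tang \cite{CDT}. Its special feature is that $R$ may be arbitrarily large.

\begin{lemma}
\label{count}
The number of maps of height at most $H$ is at most $\exp\bigl(C_0(1+\log H)^2\bigr)$, where $C_0$ depends only on $R$ and $\PP$, and not on the sieve.
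\end{lemma}

\begin{proof}
Let $\lambda\ne0$ have height at most $H$, and let $n$ be least with $\lambda(y^n)\ne0$. We first bound $n$, which we may suppose positive.

Fix $p\in\PP$. Let $k=k_p\le n$ be least such that $\lambda_{p,j_0}(y^k)\ne0$ for some $j_0$, and put $\sigma=\sigma_p$ and $m=\lfloor(n-k)/\sigma\rfloor$. We claim that
\begin{equation}
\label{valuation}
v_p\bigl(\lambda(y^n)\bigr)\ge m+k-\log_pn,\qquad
v_p\bigl(\lambda_{p,j_0}(y^k)\bigr)\ge m+k-\log_pn.
\end{equation}
Given $U\in\Z_{(p)}[y]$ of degree at most $n-k$, choose $T\in\Q[y]$ whose $k$th derivative is $k!\,U$. Write $U=\sum_iu_{j,i}(y-j)^i$ for each $j\in S_p$. Every $\lambda_{p,j}$ kills the polynomials of degree less than $k$, so
\begin{equation}
\label{expand}
\lambda(T)=\sum_{j\in S_p}\sum_{i=0}^{n-k}u_{j,i}\binom{i+k}{k}^{-1}\lambda_{p,j}\bigl((y-j)^{i+k}\bigr).
\end{equation}
A power of $p$ dividing $\binom{i+k}k$ is at most $n$. Therefore every term with $i\ge m$ has valuation at least $m+k-\log_pn$.

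First take $U=y^{n-k-\sigma m}W_p^m$. Then only terms with $i\ge m$ occur, and $\lambda(T)=\lambda(y^n)/\binom nk$. This proves the first half of \eqref{valuation}. The second half follows from \eqref{pieces} if $m=0$. If $m>0$, take $U$ of degree less than $\sigma m$, congruent to $1$ modulo $(y-j_0)^m$ and to $0$ modulo $(y-j)^m$ for the other $j\in S_p$. This is possible over $\Z_{(p)}$ because the $j$ are distinct modulo $p$. Now $\deg T<n$, so $\lambda(T)=0$, and the only nonzero term of \eqref{expand} with $i<m$ is $\lambda_{p,j_0}(y^k)$. The claim follows.

By Lemma \ref{basis}, the nonzero integer $\lambda_{p,j_0}(y^k)$ is divisible by $d_k$, and $v_p(d_k)\le k$. Comparing \eqref{valuation} with \eqref{pieces} gives $p^m/n\le Hp^{\kappa k}$. Since $m\ge n/p-k-1$, we obtain
\begin{equation}
\label{klarge}
(\kappa+1)k_p\log p\ge\frac{n\log p}{p}-\log(pnH).
\end{equation}
On the other hand, $\sigma\ge2$ gives $m+k-\lfloor n/\sigma\rfloor\ge k/2-1$. Applying \eqref{valuation} for all $p\in\PP$ to the nonzero integer $\lambda(y^n)/d_n$, we find
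$$
HR^n\ge\prod_{p\in\PP}\frac{p^{k_p/2}}{pn}.
$$
With \eqref{klarge} and \eqref{many} this becomes
$$
\log H+n\log R\ge n(1+\log R)-2\sum_{p\in\PP}\log(pnH).
$$
Hence $n\le C(1+\log H)$, where $C$ depends only on $\PP$.

The difference of two maps of height at most $H$ has height at most $2H$. So such a map is determined by its values at $y^n$ for $n\le C(1+\log2H)$. By Lemma \ref{basis}, the earlier values determine $\lambda(y^n)$ modulo $d_n$, which leaves at most $2HR^n+1$ choices for it. Multiplying these bounds proves the lemma.
\end{proof}

The remaining lemmas concern power series in a new variable. Put
$$
z=e^t,\qquad\theta=z\frac d{dz}=\frac d{dt},
$$
and identify power series in $t$ with power series in $z-1$. The {\it transform} of a measure $\mu$ is the formal series $\int z^xd\mu(x)=\sum_k\left(\int x^kd\mu\right)t^k/k!$. By Mahler's theorem, the transforms of the $\Z_\ell$-valued measures on $\Z_\ell$ are exactly the elements of $\Z_\ell[[z-1]]$. The transform $G$ of any measure $\mu$ on $\Z_\ell$ converges for $|z-1|_\ell<1$, and if $\zeta$ is a root of unity of $\ell$-power order, then $G(\zeta z)$ is the transform of $\zeta^x\mu$. We also need the larger compact set
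$$
X_\ell=\{x\in\C_\ell\mid x^2\in\Z_\ell\}.
$$

\begin{lemma}
\label{support}
Let $\mu$ be a measure with transform $G$.

{\rm(a)} If $\mu$ is supported on $X_\ell$ and $\sum_{j=0}^rP_j(\theta)z^jG=0$ for some polynomials $P_j$, then $P_0(x)\mu$ is supported on $\Z_\ell$.

{\rm(b)} If $\mu$ is supported on the union of $X_\ell$ and a finite set, and $G$ is a rational function of $z$, then $\mu$ is supported on $\Z_\ell$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{j=0}^rP_j(\theta)z^jG$ is a Laurent polynomial. It is the transform of the measure $u\mapsto\sum_j\int P_j(x+j)u(x+j)\,d\mu(x)$, which is therefore supported on $\Z$. It follows that $P_0\mu$ vanishes near any $x_0\notin\Z_\ell$ for which $x_0-1,\dots,x_0-r$ lie outside the support of $\mu$.

If $x$ and $x+j$ belong to $X_\ell$ for an integer $j\ne0$, then subtracting their squares shows that $x\in\Q_\ell$, whence $x\in\Z_\ell$. So a coset of $\Z$ outside $\Z_\ell$ meets $X_\ell$ at most once, and (a) follows. In (b) we can take the $P_j$ to be constants with $P_0\ne0$. A coset of $\Z$ outside $\Z_\ell$ meets the support in a finite set, and if this set were nonempty, its least element would contradict the first paragraph.
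\end{proof}

\begin{lemma}
\label{bezout}
Let $\mathcal L_u=\sum_{j=0}^ru^jP_j(\theta)z^j$, where $r\ge1$, $P_j\in\Z[\theta]$ and $P_0P_r\ne0$. For all but finitely many roots of unity $\zeta$ there is an identity
$$
\Delta_\zeta(\theta)=\mathcal A\mathcal L_\zeta+\mathcal B\mathcal L_{1/\zeta},
$$
where $0\ne\Delta_\zeta\in\Z[\zeta][\theta]$, and the operators $\mathcal A,\mathcal B$ are polynomials in $\theta$ and $z$ over $\Z[\zeta]$.
\end{lemma}

\begin{proof}
Using $z^iP(\theta)=P(\theta-i)z^i$, write the operators $z^i\mathcal L_{1/u}$ and $u^{-r}z^i\mathcal L_u$, for $0\le i<r$, as combinations of $1,z,\dots,z^{2r-1}$ with coefficients on the left. This gives a square matrix over the commutative ring $\Z[\theta,1/u]$. At $1/u=0$ it is diagonal, with entries $P_0(\theta-i)$ and $P_r(\theta-i)$. So its determinant is a nonzero polynomial in $\theta$ for all but finitely many $u$. The first row of the adjugate matrix gives the identity.
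\end{proof}

Call a rational function {\it cyclotomic} if it is regular at $z=1$ and all its poles other than $0$ and $\infty$ are roots of unity. We shall use the following theorem of Dvornicich and Zannier \cite{DZ}. Let $k^c$ be the field obtained by adjoining all roots of unity to a number field $k$. If $\Pi\in k^c[z,Y]$ has positive degree in $Y$ and $\Pi(z^m,Y)$ is irreducible over $k^c$ for every $m\ge1$, then $\Pi(\zeta,Y)$ is irreducible over $k^c$ for all but finitely many roots of unity $\zeta$.

\begin{lemma}
\label{rational}
Let $\Psi\in\Z[[z-1]]$ be algebraic over $\Q(z)$. Suppose that, for every large $p$ and every $\zeta\in\C_p$ of order $p$, the $p$-adic sum $\Psi(\zeta)$ lies in $\Z[\zeta]$. Then $\Psi$ is a cyclotomic rational function.
\end{lemma}

\begin{proof}
Let $\Pi(z,\Psi)=0$ with $\Pi\in\Q[z,Y]$ irreducible. Choose $e\ge1$ so that $\Pi(z^e,Y)$ has as many absolutely irreducible factors as possible. These factors are defined over a number field $k$, and they remain irreducible under every substitution $z\mapsto z^m$. Since $\Pi(\zeta,\Psi(\zeta))=0$, one of them has a zero $Y\in k^c$ for infinitely many roots of unity $z$. By the theorem just quoted it is linear in $Y$. So $\Pi$ has a root in $\overline\Q(z^{1/e})$. This field is normal over $\Q(z)$, and hence $\Psi(z^e)$ is rational.

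Now let $e$ be least with this property. If a prime $\ell$ divided $e$, then the function $\Psi(z^e)$ on the disc $|z-1|_\ell<1$ would be unchanged on multiplying $z$ by an $\ell$th root of unity. It would be a rational function of $z^\ell$, contrary to the choice of $e$. Thus $\Psi=U/V$, with $U,V\in\Z[z]$ coprime over $\Q$.

The ideal $(U,V)$ contains an integer $M\ne0$, and so $V(\zeta)$ divides $M$ in $\Z[\zeta]$ when $\zeta$ has large prime order $p$. Let $V_0$ be a nonconstant irreducible factor of $V$ in $\Z[z]$. For each $\ell\mid M$ it has finitely many zeros in $\overline{\mathbb F}_\ell$, none of which has order $p$ if $p$ is large. Therefore $V_0(\zeta)$ is a unit. If $v$ is the leading coefficient of $V_0$ and $\beta$ runs over its complex zeros, then taking norms gives
$$
|v|^p\prod_\beta|\beta^p-1|=|V_0(1)|.
$$
Suppose that the $\beta$ are neither $0$ nor roots of unity. Then $|v|\prod\max(1,|\beta|)>1$ by Kronecker's theorem. So there is a $\delta>0$ such that, for every large $p$, some $\beta$ lies within $e^{-\delta p}$ of a primitive $p$th root of unity. For large $X$, two primes in $[X,2X]$ must use the same $\beta$. This is impossible, since the two roots of unity are at least $X^{-2}$ apart.
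\end{proof}

\begin{lemma}
\label{integrate}
Let $G\in\Q[[z-1]]$ lie in $\Z_\ell[[z-1]]$ for all large primes $\ell$ that split completely in some fixed number field. Suppose that $P(\theta)G$ is a cyclotomic rational function for some nonzero $P\in\Q[\theta]$. Then
\begin{equation}
\label{decomp}
G=G^{\rm rat}+\sum_{\alpha\in J}c_\alpha z^\alpha,
\end{equation}
where $G^{\rm rat}\in\overline\Q(z)$ is cyclotomic, $J\subset\overline\Q\setminus\Z$ is finite, and $c_\alpha\in\overline\Q\setminus\{0\}$. This expression is unique.
\end{lemma}

\begin{proof}
Uniqueness holds because powers $z^\alpha$ with exponents distinct modulo $\Z$ are linearly independent over $\overline\Q(z)$. Let $\mathcal E$ be the space of series of the form \eqref{decomp}. Call a series {\it good} if its coefficients lie in a number field $k$ such that, for all large $\ell$ split completely in $k$, every embedding $k\to\Q_\ell$ carries the series into $\Z_\ell[[z-1]]$. The good series form a $\overline\Q$-vector space, stable under $\theta$, which contains $G$ and $\mathcal E$. On factoring $P$, it suffices to show that if $U$ is good and $(\theta-\alpha)U\in\mathcal E$, where $\alpha\in\overline\Q$, then $U\in\mathcal E$.

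The operator $\theta-\alpha$ multiplies $z^\gamma$ by $\gamma-\alpha$, and it raises the order of a finite nonzero pole by one. After subtracting an element of $\mathcal E$ from $U$, we may therefore assume that
$$
(\theta-\alpha)U=cz^\alpha+\sum_\beta\frac{r_\beta}{z-\beta},
$$
where $\beta$ runs over finitely many roots of unity other than $1$. Reduce this equation at a large completely split prime $\ell$. The derivation $\theta^\ell-\theta$ of $\mathbb F_\ell[[z-1]]$ is zero. Applying $T=\prod_{i\in\mathbb F_\ell,\,i\ne\alpha}(\theta-i)$, we get
$$
cz^\alpha=\sum_\beta r_\beta\,T\frac1{z-\beta}\qquad\text{in }\mathbb F_\ell[[z-1]].
$$
Here $T(z-\beta)^{-1}$ has a pole of order exactly $\ell$ at $\beta$, and no other pole. For every $j$, the left side is an integer power of $z$ times an $\ell^j$th power in $\mathbb F_\ell[[z-1]]$. A rational function that is an $\ell^j$th power in this ring is one in $\mathbb F_\ell(z)$, so the left side has no pole at any $\beta$. Hence all $r_\beta$, and then $c$, reduce to zero. As this happens for infinitely many $\ell$, they are zero, and $U$ is a multiple of $z^\alpha$.
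\end{proof}

The last lemma is standard (compare \cite{LZ}).

\begin{lemma}
\label{asymptotic}
If $\sum_x\gamma(x)z^x$ is the Laurent expansion at $0$ of a cyclotomic rational function $G\in\C(z)$, then
$$
\sum_x\gamma(x)e^{-\tau x^2}\sim\sum_{k\ge0}(\theta^{2k}G)(1)\frac{(-\tau)^k}{k!}\qquad(\tau\to0^+).
$$
\end{lemma}

\begin{proof}
This is clear for polynomials. In general write $G=T+(z-1)^nG_n$, where $T$ is the Taylor polynomial of degree less than $n$ at $z=1$. The Laurent coefficients $\gamma_n(x)$ of $G_n$ are $O(x^d)$, with $d$ independent of $n$. The second term contributes $\sum_x\gamma_n(x)\Delta^ne^{-\tau x^2}=O(\tau^{(n-d-1)/2})$, where $\Delta$ is the forward difference in $x$. Since $(\theta^{2k}T)(1)=(\theta^{2k}G)(1)$ for $2k<n$, and $n$ is arbitrary, the result follows.
\end{proof}

\section{The Main Theorem}
\label{main}

Fix integers $a\ge1$ and $b$. For $f\in\Hab$ and an odd prime $p$, let $\varepsilon(p)$ be the number of classes $i$ modulo $p$ with $\leg{ai+b}p=-1$ that $f$ does not omit. By Lemma \ref{omit}, this is the number of classes of $s$ modulo $p$ in which \eqref{cong} has an exception.

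\begin{theorem}
\label{mainthm}
Let $f\in\Hab$ be tame. The following are equivalent.
\begin{enumerate}
\item[(i)] The congruences \eqref{cong} hold for all large primes $p$.
\item[(ii)] For all large primes $p$, all $n\ge1$ and all $i$ with $\leg{ai+b}p=-1$, the polynomial $A_p(pn-1,i,q)$ is divisible by $(1-q)^n$.
\item[(iii)] The series $f$ is strange of type $(a,b)$.
\end{enumerate}
More generally,
\begin{equation}
\label{sparse}
\sum_p\frac{\varepsilon(p)\log p}{p^2}<\infty
\end{equation}
if and only if $f-w$ is strange of type $(a,b)$ for some $w\in\Z[q,q^{-1}]$. In both cases the function $c$ in \eqref{theta} can be taken rational-valued, with an odd quasi-polynomial.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) both say that $\varepsilon(p)=0$ for large $p$.

Put $g(q)=q^bf(q^a)$, so that $\ip g\phi=\ip f{\phi(ay+b)}$. Then $g$ is tame, and for $p\nmid2a$ it omits all but $\varepsilon(p)$ of the quadratic nonresidues modulo $p$. In this proof $\nu_{\phi,\ell}$ denotes the measure attached to $g$. For periodic $\phi$ define
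$$
G_\phi(z)=\sum_{k\ge0}\ip g{\phi y^k}\frac{t^{2k}}{(2k)!}.
$$
We write $G$ when $\phi=1$, and $G_{p,j}$ when $\phi=\one_{j+p\Z}$. For integer-valued $\phi$, the series $G_\phi$ is the transform of the even measure $\mu_{\phi,\ell}$ on $X_\ell$ given by
$$
\int u\,d\mu_{\phi,\ell}=\int\frac{u(\sqrt y)+u(-\sqrt y)}2\,d\nu_{\phi,\ell}(y).
$$
For $f=F$ one has $G=-\frac12\theta\bigl((z-z^3)/(1-z^2+z^4)\bigr)$, which is a form of the trigonometric generating function in \cite{Z}. The main task is to prove that (ii) always makes $G$ rational.

We first dispose of the implication from (iii) to (ii), which is essentially \cite[Theorem 1.2]{AKL}. Write $c$ as a polynomial plus a sequence with a cyclotomic generating function. The sum $\sum c(x)e^{-\tau x^2}$ is bounded as $\tau\to0^+$, so by Lemma \ref{asymptotic} the polynomial is zero. With $C(z)=\sum c(x)z^x$, the same lemma gives
\begin{equation}
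\label{easy}
G(z)=\tfrac12\bigl(C(z)+C(1/z)\bigr).
\end{equation}
So $G\in\Q(z)$, and $G\in\Z_p[[z-1]]$ for large $p$. Then $\mu_{1,p}$ is supported on $\Z_p$ and $\nu_{1,p}$ on the squares, which gives (ii). It follows also that $\varepsilon(p)$ is bounded if $f-w$ is strange.

From now on we assume only \eqref{sparse}. By \eqref{tame} and the orthogonality of the $p$th roots of unity, there are $\rho\in(0,1)$ and $\kappa_0\ge1$ such that, as complex power series,
\begin{equation}
\label{radii}
G\text{ converges for }|t|<2\rho,\qquad G_{p,j}\text{ converges for }|t|<2p^{-\kappa_0}
\end{equation}
for all large $p$ and all $j$.

\medskip
\noindent{\it Step 1. The series $G$ satisfies a linear differential equation.}
Let $S_\ell$ be the set of $j\in\{0,\dots,\ell-1\}$ that are squares modulo $\ell$ or are not omitted by $g$. Let $E_\ell$ consist of $0$ and the nonresidues in $S_\ell$. By \eqref{sparse}, the series $\sum|E_\ell|\ell^{-2}\log\ell$ converges. Given an integer $D\ge1$, take an even $N>0$ with
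\begin{equation}
\label{tail}
D\sum_{\ell\nmid N}|E_\ell|\frac{\log\ell}{\ell^2}\le1.
\end{equation}
Define a sieve by $W_\ell=\prod_{j\in S_\ell}(y-j)$ if $\ell\mid N$, and
$$
W_\ell=\prod_{j\in S_\ell}(y-j)\prod_{i=1}^D\prod_{j\in E_\ell}\bigl((y-j-i^2N^2)^2-4i^2N^2j\bigr)\qquad\text{if }\ell\nmid N.
$$
The number $\sigma_\ell-\ell/2$ is nonnegative. It is at most $|E_\ell|$ in the first case and at most $3D|E_\ell|$ in the second. By \eqref{tail}, the sum $\sum_\ell(2/\ell-1/\sigma_\ell)\log\ell$ is bounded in terms of $g$ alone. The estimates of Chebyshev and Mertens then give $\log d_n=2n\log n+O(n)$, so
$$
C_1^{-n}\le d_n/(2n)!\le C_1^n
$$
with $C_1$ independent of $D$ and $N$. Put $R=4C_1/\rho^2$ and $\kappa=2\kappa_0+\log_2(4C_1)$, and choose a set $\PP$ satisfying \eqref{many} among the primes for which \eqref{radii} holds. None of these choices depends on $D$ or $N$. We now require $N$ to be divisible by every prime in $\PP$.

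For $1\le i\le D$ and $P\in\Z[y]$, put
$$
(T_iP)(y)=P\bigl((\sqrt y+iN)^2\bigr)+P\bigl((\sqrt y-iN)^2\bigr)\in\Z[y],
$$
and define
$$
\lambda^i(P)=\ip g{T_iP},\qquad\lambda^i_{p,j}(P)=\ip g{\one_{j+p\Z}\,T_iP}\qquad(p\in\PP,\ j\in S_p).
$$
Then $\lambda^i=\sum_j\lambda^i_{p,j}$. To see that these maps are sifted, note that by Lemma \ref{measure} each $\nu_{\phi,\ell}$ is supported on $S_\ell+\ell\Z_\ell$. So it suffices to show that $|W_\ell(Y)|_\ell\le1/\ell$ when $y$ lies in this set and $Y=(\sqrt y\pm iN)^2$. If $\ell\mid N$, this holds because $Y\equiv y\pmod\ell$. If $\ell\nmid N$ and $y$ is a nonzero square modulo $\ell$, then $Y$ is a square in $\Z_\ell$. In the remaining case $y$ is congruent to an element of $E_\ell$, and we use the identity $(Y-y-i^2N^2)^2=4i^2N^2y$. The congruence $Y\equiv y\pmod p$ for $p\in\PP$ also gives the divisibility in \eqref{pieces}.

Next we have
\begin{equation}
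\label{shift}
\sum_{k\ge0}\lambda^i(y^k)\frac{t^{2k}}{(2k)!}=(z^{iN}+z^{-iN})G,
\end{equation}
and similarly for $\lambda^i_{p,j}$ and $G_{p,j}$. The new factor is an entire function of $t$. Hence $|\lambda^i(y^k)|\le C(2k)!\,\rho^{-2k}$, where $C$ may depend on $D$ and $N$. Since $(2k+2m)!\le4^{k+m}(2k)!\,(2m)!$, Lemma \ref{basis} gives
$$
|\lambda^i(B_ny^k)|\le C(n+1)R^{n+k}d_k.
$$
The same bound holds for $\lambda^i_{p,j}$ with $p^\kappa$ in place of $R$. Multiplication by $B_n$ preserves the divisibility in \eqref{pieces}, because $I_p\subseteq(p,y-j)$. So the map $P\mapsto\lambda^i(B_nP)$ has height at most $C(n+1)M^n$, where $M$ is the largest of $R$ and the numbers $p^\kappa$, $p\in\PP$.

Suppose that all these maps were linearly independent. Combining those with $n<L$, with integer coefficients in $[0,2^L)$, would give $2^{DL^2}$ distinct maps of height at most $CDL^2(2M)^L$. Letting $L\to\infty$ in Lemma \ref{count}, we would get $D\log2\le C_0(\log2M)^2$. The right side does not depend on $D$, so we may fix $D$ for which this is false. By \eqref{shift}, there is then a relation
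$$
\sum_{i=1}^DQ_i(\theta^2)(z^{iN}+z^{-iN})G=0
$$
with polynomials $Q_i$ over $\Z$, not all zero. Multiplying by a power of $z$ gives
\begin{equation}
\label{ode}
\sum_{j=0}^rP_j(\theta)z^jG=0,\qquad r\ge1,\quad P_j\in\Z[\theta],\quad P_0P_r\ne0.
\end{equation}

\medskip
\noindent{\it Step 2. Removal of denominators.}
Define $Q$ by $Q(x^2)=2P_0(x)P_0(-x)$, and put $g^*=Q(q\frac d{dq})g\in\Hab$. We mark the objects attached to $g^*$ with a star. Thus $G_\phi^*=Q(\theta^2)G_\phi$ and $\mu^*_{\phi,\ell}=Q(x^2)\mu_{\phi,\ell}$. By Lemma \ref{support}(a), $\mu^*_{1,\ell}$ is supported on $\Z_\ell$, so $\nu^*_{1,\ell}$ is supported on the squares in $\Z_\ell$. By Lemma \ref{measure} the same is true of every $\nu^*_{\phi,\ell}$. Hence $\mu^*_{\phi,\ell}$ is a $\Z_\ell$-valued measure on $\Z_\ell$ for every $\ell$, and
$$
G^*,\ G^*_{p,j}\in\Z[[z-1]].
$$
These series still satisfy \eqref{radii}. The series $G^*$ also satisfies a linear differential equation over $\Q(z)$, which we can write in the form \eqref{ode}, multiplying on the left by $1+z$ if necessary. Let $\mathcal L_u$ be the corresponding operators of Lemma \ref{bezout}.

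\medskip
\noindent{\it Step 3. Some $P(\theta)G^*$ with $P\ne0$ is a cyclotomic rational function.}
We use Lemma \ref{count} a second time, now with the sieve $W_\ell=\prod_{j=0}^{\ell-1}(y-j)$. Here $d_n\ge n!/C_2^n$ for an absolute constant $C_2\ge1$. Put $R=C_2/\rho$ and $\kappa=\kappa_0+\log_2C_2$. Choose a new set $\PP$ satisfying \eqref{many}, consisting of odd primes $p$ so large that \eqref{radii} holds and Lemma \ref{bezout} applies to the roots of unity of order $p$.

A series $\Psi\in\Z[[z-1]]$ is the transform of a measure on $\Z_p$. The restriction of this measure to $j+p\Z_p$ has the transform
$$
\Psi^{p,j}=\frac1p\sum_{\zeta^p=1}\zeta^{-j}\Psi(\zeta z)\in\Z_p[[z-1]].
$$
Let $\mathcal R$ be the set of $\Psi\in\Z[[z-1]]$ that converge for complex $|t|<2\rho$ and are such that, for all $p\in\PP$ and all $j$, the series $\Psi^{p,j}$ lies in $\Z[[z-1]]$ and converges for complex $|t|<2p^{-\kappa_0}$. Put
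$$
\|\Psi\|=\max\Bigl(\sup_{|t|\le\rho}|\Psi|,\ \max_{p\in\PP}\sum_{j=0}^{p-1}\sup_{|t|\le p^{-\kappa_0}}|\Psi^{p,j}|\Bigr).
$$
Since $(\Psi_1\Psi_2)^{p,j}=\sum_i\Psi_1^{p,i}\Psi_2^{p,j-i}$, the set $\mathcal R$ is a ring containing $z$, and this norm is submultiplicative.

Attach to $\Psi$ the map $U\mapsto(U(\theta)\Psi)(1)$, and likewise for each $\Psi^{p,j}$. These maps take integer values on integer-valued polynomials, so they are sifted. By Cauchy's estimate, the map attached to $\Psi\in\mathcal R$ has height at most $\max(1,\|\Psi\|)$. If $\Psi$ were transcendental over $\Q(z)$, the sums $\sum_{i,j<L}c_{i,j}z^i\Psi^j$ with integers $0\le c_{i,j}<2^L$ would give $2^{L^3}$ distinct maps of height $e^{O(L)}$, contrary to Lemma \ref{count}. So {\it every element of $\mathcal R$ is algebraic}.

It remains to place $P(\theta)G^*$ in $\mathcal R$. For $\zeta\in\C_p$ of odd prime order $p$, the function $\zeta^x+\zeta^{-x}$ on $\Z_p$ depends only on $x^2$ modulo $p$. Therefore
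\begin{equation}
\label{even}
G^*(\zeta z)+G^*(\zeta^{-1}z)=\sum_{x=0}^{(p-1)/2}(\zeta^x+\zeta^{-x})G^*_{p,x^2}(z).
\end{equation}
The differential equation lets us separate the two terms on the left. The first is killed by $\mathcal L_\zeta$ and the second by $\mathcal L_{1/\zeta}$, so for $p\in\PP$ Lemma \ref{bezout} gives
$$
\Delta_\zeta(\theta)G^*(\zeta z)=\mathcal B\mathcal L_{1/\zeta}\bigl(G^*(\zeta z)+G^*(\zeta^{-1}z)\bigr).
$$
By taking norms, choose a nonzero even polynomial $P\in2\Z[\theta]$ that is divisible by $p\Delta_\zeta$ in $\Z[\zeta][\theta]$ for every $p\in\PP$ and every $\zeta$ of order $p$. Put $\Psi=P(\theta)G^*$. Recalling that $G^*=\sum_iG^*_{p,i}$, we see that
$$
\Psi^{p,j}=\sum_i\mathcal M_iG^*_{p,i},
$$
where the $\mathcal M_i$ are polynomials in $\theta$ and $z$ over $\Z[\zeta]$. The left side has coefficients in $\Q_p$, and $1,\zeta,\dots,\zeta^{p-2}$ are linearly independent over $\Q_p$. Taking the coordinate of $1$, we may assume that the $\mathcal M_i$ are defined over $\Z$. Hence $\Psi\in\mathcal R$, and $\Psi$ is algebraic.

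Finally, $\Psi(\zeta)=\Psi(\zeta^{-1})$ because $P(x)\mu^*_{1,p}$ is even. Applying $P(\theta)$ to \eqref{even} and setting $z=1$ shows that $\Psi(\zeta)\in\Z[\zeta]$ for every $\zeta$ of odd prime order. Lemma \ref{rational} completes this step.

\medskip
\noindent{\it Step 4. The Laurent polynomial.}
If $\ell$ is large and splits completely in the splitting field of $P_0$, then all zeros of $P_0$ lie in $\Z_\ell$. By \eqref{ode} and Lemma \ref{support}(a), $\mu_{1,\ell}$ is then supported on $\Z_\ell$, so $G\in\Z_\ell[[z-1]]$. By Step 3 and Lemma \ref{integrate}, $G$ has the form \eqref{decomp}. Since $G$ is even in $t$ and has rational coefficients, uniqueness shows that $G^{\rm rat}(z)=G^{\rm rat}(1/z)\in\Q(z)$, that $c_{-\alpha}=c_\alpha$, and that $\alpha\mapsto c_\alpha$ commutes with Galois conjugation.

Take any prime $\ell$ and any embedding of $\overline\Q$ in $\C_\ell$. Subtracting from $\mu_{1,\ell}$ a mass $c_\alpha$ at each $\alpha\in J$ leaves a measure with transform $G^{\rm rat}$. By Lemma \ref{support}(b) it is supported on $\Z_\ell$. Hence $J\subset X_\ell$. So for $\alpha\in J$ all conjugates of $\alpha^2$ lie in $\Z_\ell$ for every $\ell$, and Chebotarev's theorem gives $\alpha^2\in\Z$. It follows that $c_\alpha\in\Q$. Put
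$$
w_0(q)=\sum_{\alpha\in J}c_\alpha q^{\alpha^2}\in\Q[q,q^{-1}],\qquad\tilde g=g-w_0.
$$
No exponent in $w_0$ is a square. Our constructions extend linearly to $\Hab\otimes\Q$, and the series attached to $\tilde g$ is $\tilde G=G^{\rm rat}$.

\medskip
\noindent{\it Step 5. The strange identity.}
Let $\sum_x\gamma(x)z^x$ be the Laurent expansion of $G^{\rm rat}$ at $0$. We claim that, for every periodic $\phi$, the series $\tilde G_\phi$ is a cyclotomic rational function with Laurent expansion
\begin{equation}
\label{twist}
\sum_x\gamma(x)\phi(x^2)z^x.
\end{equation}
This is true for $\phi=1$. Suppose that it holds for an integer-valued $\phi$, and let $\psi$ be the indicator function of a class modulo $\ell^r$. By Lemma \ref{support}(b), $\tilde\mu_{\phi,\ell}$ is supported on $\Z_\ell$, where we can write $\psi(x^2)=\sum_\omega b_\omega\omega^x$ with $\omega^{\ell^r}=1$. Lemma \ref{measure} gives $\tilde\mu_{\phi\psi,\ell}=\psi(x^2)\tilde\mu_{\phi,\ell}$. Hence $\tilde G_{\phi\psi}(z)=\sum_\omega b_\omega\tilde G_\phi(\omega z)$, which proves the claim for $\phi\psi$. The general case follows by the Chinese remainder theorem and linearity.

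Let $\phi$ be the indicator function of the integers $y\not\equiv b\pmod a$. Then
$$
0=G_\phi=\tilde G_\phi+\sum_{\alpha\in J}c_\alpha\phi(\alpha^2)z^\alpha.
$$
By uniqueness in \eqref{decomp}, $\gamma(x)=0$ unless $x^2\equiv b\pmod a$, and $w_0(q)=q^bw(q^a)$ for some $w\in\Q[q,q^{-1}]$.

Define $\Theta$ by \eqref{theta}, with $c(0)=\gamma(0)$ and $c(x)=\gamma(x)+\gamma(-x)$ for $x>0$. For large $x$, both $c(x)$ and $\gamma(x)$ equal a quasi-polynomial $\gamma_0(x)$. The Laurent coefficients of $G^{\rm rat}(1/z)$ are $-\gamma_0(-x)$ for large $x$, so $\gamma_0$ is odd.

Given a root of unity $\zeta$, let $\phi(y)=\zeta^{(y-b)/a}$ for $y\equiv b\pmod a$, and $\phi(y)=0$ otherwise. By \eqref{twist} and Lemma \ref{asymptotic},
\begin{align*}
e^{-b\tau/a}\Theta(\zeta e^{-\tau})&=\sum_x\gamma(x)\phi(x^2)e^{-\tau x^2/a}
\sim\sum_{k\ge0}\ip{\tilde g}{\phi y^k}\frac{(-\tau/a)^k}{k!}\\
&=\sum_{k\ge0}\ip{f-w}{\zeta^y(ay+b)^k}\frac{(-\tau/a)^k}{k!}
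=e^{-b\tau/a}(f-w)(\zeta e^{-\tau}).
\end{align*}
Thus $f-w$ is strange of type $(a,b)$.

Suppose that $q^i$ occurs in $w$. Then $ai+b$ is not a square, so it is a nonresidue modulo arbitrarily large primes $p$. For such $p$ the series $f-w$ omits $i$, since (iii) implies (ii), and the coefficient of $q^i$ in $w$ equals $\ip f{\one_{i+p\Z}}$. This is an integer, and it is zero if $f$ satisfies (ii). Hence $w\in\Z[q,q^{-1}]$, and (ii) forces $w=0$.
\end{proof}

\begin{remark}
The passage from {\rm(iii)} to {\rm(ii)} used only the expansion at $\zeta=1$. So a tame series that agrees to all orders with a partial theta function at $q=1$ is strange.
\end{remark}

Theorem \ref{mainthm} concerns series that omit about half of the classes. The next result, an analogue of Gallagher's larger sieve \cite{Ga}, shows that a larger proportion occurs only trivially.

\begin{theorem}
\label{half}
Let $f\in\Hab$ be tame and let $0<\eta<1/2$. If $f$ omits all but at most $\eta p$ classes modulo every large prime $p$, then $f\in\Z[q,q^{-1}]$.
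\end{theorem}

\begin{proof}
Choose nonempty sets $S_\ell$ containing the classes that are not omitted, with $|S_\ell|=\lceil\eta\ell\rceil$ for large $\ell$. For the sieve $W_\ell=\prod_{j\in S_\ell}(y-j)$, the map $P\mapsto\ip fP$ is sifted, and $\log d_n=\eta^{-1}n\log n+O(n)$. By Lemma \ref{basis},
$$
\det\bigl(\ip f{B_iB_j}\bigr)_{0\le i,j<n}=\det\bigl(\ip f{y^{i+j}}\bigr)_{0\le i,j<n}\prod_{i<n}d_i^{-2}
$$
is an integer. Tameness gives $|\ip f{y^{i+j}}|\le C^{i+j+1}\,i!^2j!^2$, so this integer has absolute value at most $e^{O(n^2)}\prod_{i<n}(i!^2/d_i)^2$. As $\eta^{-1}>2$, it vanishes for large $n$.

By Kronecker's criterion there is a nonzero $Q\in\Q[y]$ with $\ip f{Qy^k}=0$ for all $k$. Take $Q$ of least degree; by linear algebra its degree is also least over each $\Q_\ell$. Since $Q\nu_{1,\ell}=0$, the measure $\nu_{1,\ell}$ of $f$ is a finite sum of point masses in $\Z_\ell$. So the zeros of $Q$ are simple and lie in $\Z_\ell$ for every $\ell$, which makes them integers. Thus some $w\in\Q[q,q^{-1}]$ has $\ip w{y^k}=\ip f{y^k}$ for all $k$, and $f=w$ by Lemma \ref{measure}. Pairing with residue classes to a large modulus shows that the coefficients of $w$ are integers.
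\end{proof}

\section{Tame Series, Knots and Homology Spheres}
\label{examples}

To apply Theorem \ref{mainthm} one must be able to check \eqref{tame}. The following criterion covers the usual terminating multiple sums of $q$-factorials.

\begin{theorem}
\label{criterion}
Let $f\in\Hab$. Suppose that there is a constant $B$ such that, for each $n\ge2$, the series $f$ is congruent modulo $(q;q)_n$ to a Laurent polynomial which is a sum of at most $n^B$ terms
$$
\pm q^u\prod(q^c;q^d)_m^{\pm1}.
$$
Here each product has at most $B$ factors, and $u,c,d,m$ are integers with $|u|\le Bn^2$, $1\le c,d\le B$ and $0\le m\le Bn$. Then $f$ is tame.
\end{theorem}

\begin{proof}
Let $\zeta$ have order $N$, where $N$ is $1$ or a prime greater than $B$. The coefficient of $\tau^k$ in $f(\zeta e^\tau)$ can be computed from the Laurent polynomial with $n=N(k+2)$. We estimate each of its terms at $q=\zeta e^\tau$ on the circle $|\tau|=\delta=(20B^2N^2n)^{-1}$. Implied constants depend only on $B$ unless marked otherwise.

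A symbol $(q^c;q^d)_m$ has $O(n)$ factors $1-q^i$. Their exponents run cyclically through the residues modulo $N$, and $|i\tau|\le1/(10N^2)$. If $N\nmid i$, then $|1-q^i|=|1-\zeta^i|e^{O(1/N)}$, and the product of these numbers $|1-\zeta^i|$ over a full cycle is $N$. If $N\mid i$, then $|1-q^i|$ lies between constant multiples of $(i/N)/(N^2(k+2))$. The integers $i/N$ form a progression with bounded first term and difference, of some length $v=O(k+2)$. Their product is $v!\,e^{O(v)}=(k+2)^ve^{O(k+2)}$. Altogether,
$$
\bigl|\log|(q^c;q^d)_m|\bigr|=O(k\log2N)+O_N(1).
$$
The logarithms of $|q^u|$ and of $n^B$ satisfy the same bound. By Cauchy's estimate the coefficient is at most $C_N(2N)^{O(k)}\delta^{-k}\le C_N'(2N)^{O(k)}k!$.
\end{proof}

For a knot $K$, let $\Phi_K\in\Hab$ be the series whose value at $e^{2\pi i/N}$ is the $N$th Kashaev invariant \cite{H2,HL}. For an integral homology sphere $M$, let $\Phi_M\in\Hab$ be Habiro's unified Witten--Reshetikhin--Turaev invariant \cite{H2}. The case $\zeta=1$ of \eqref{tame} for these series is due to Garoufalidis and L\^e \cite{GL2}.

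\begin{theorem}
\label{knots}
Let $f$ be the product of $\Phi_K$ or $\Phi_M$ with an element of $\Z[q,q^{-1}]$. Then $f$ is tame. Consequently $f$ satisfies \eqref{cong} for all large primes if and only if it is strange of type $(a,b)$. If even \eqref{sparse} holds, then $|f(\zeta)|$ is bounded by a polynomial in the order of the root of unity $\zeta$.
\end{theorem}

\begin{proof}
We recall the formulas of \cite[Sections 6--10]{H2}. Put $\{n\}=q^{n/2}-q^{-n/2}$ and $\{n\}!=\{1\}\cdots\{n\}$. Let $V_i$ be the irreducible representation of quantum $sl_2$ of dimension $i+1$, and put
$$
P_k=\sum_{i=0}^k(-1)^{k-i}\frac{\{2i+2\}\,\{2k+1\}!}{\{k+i+2\}!\,\{k-i\}!}\,V_i.
$$
Let $J_L$ be the colored Jones invariant of a zero-framed link $L$, extended multilinearly. Then
$$
\Phi_K=\sum_{k\ge0}\frac{\{1\}J_K(P_k)}{\{2k+1\}!}\,(q;q)_k(q^{-1};q^{-1})_k,
$$
and the fraction is a Laurent polynomial in $q$. The manifold $M$ is obtained by surgery on an algebraically split link $L$ with framings $-\epsilon_j=\pm1$, and
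$$
\Phi_M=\sum_{k_1,\dots,k_m\ge0}J_L(P_{k_1},\dots,P_{k_m})\prod_{j=1}^m\frac{\epsilon_j^{k_j}q^{\epsilon_jk_j(k_j+3)/4}}{\{k_j\}!}.
$$
Each term here is divisible by $(q^{k+1};q)_{k+1}/(1-q)$, and so by $(q;q)_k$, where $k=\max k_j$.

Modulo $(q;q)_n$, both sums may therefore be restricted to indices less than $n$. The $R$-matrix state sum \cite[Section 3]{GL1} writes $J_L(V_{i_1},\dots,V_{i_m})$, for $i_j<n$, as a sum of $n^{O(1)}$ terms. Each is $\pm q^u$, with $4u\in\Z$ and $u=O(n^2)$, times a bounded number of factors $(q;q)_r^{\pm1}$ with $r=O(n)$. After all these substitutions the terms with fractional exponents cancel, so Theorem \ref{criterion} applies. Multiplication by a Laurent polynomial preserves tameness, and Theorem \ref{mainthm} gives the second assertion.

For the last assertion let $\zeta$ have order $N$. In Step 5 we saw that $(f-w)(\zeta)$ is the value at $z=1$ of the rational function \eqref{twist}, where $|\phi|\le1$. Apart from boundedly many bounded terms, this function is $\sum_{i\le d}\sum_{x\ge1}\chi_i(x)x^iz^x$, with $d$ fixed and the $\chi_i$ uniformly bounded and of period $T=O(N)$. The constant term of this sum in powers of $t$ is
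$$
-\sum_{i\le d}\frac{T^i}{i+1}\sum_{x=1}^T\chi_i(x)\mathbf B_{i+1}(x/T)=O(N^{d+1}),
$$
where $\mathbf B_j$ is the Bernoulli polynomial.
\end{proof}

\begin{remark}
Positive torus knots have strange identities \cite{CG}, and so they satisfy \eqref{cong}. In contrast, if the Kashaev invariant of $K$ grows exponentially along some subsequence, then the series in \eqref{sparse} diverges for every $(a,b)$. This applies to the figure-eight knot, and to every hyperbolic knot that satisfies the volume conjecture \cite{Kas}.
\end{remark}

We close the section by showing that some uniformity in $p$, as in \eqref{tame}, is necessary.

\begin{theorem}
There are uncountably many $f\in\Hab$ that satisfy \eqref{cong} with $(a,b)=(1,0)$ for all odd primes and are not strange of any type. They can be chosen so that, at every root of unity $\zeta$, the coefficient of $\tau^k$ in $f(\zeta e^\tau)$ is $O(C_\zeta^k\,k!)$ for some $C_\zeta$.
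\end{theorem}

\begin{proof}
Put $\Pi_1=z-1$ and $\Pi_j=\Pi_{j-1}^{n_j}(z^{j!}-1)$. At stage $j$, first choose $n_j\ge2$ so large that $|\Pi_j|\le2^{-j}$ on the discs chosen earlier. Then choose closed discs about the new zeros of $\Pi_j$ on which the same bound holds. For any set $Y$ of positive integers, $U=\sum_{j\in Y}\Pi_j^2$ converges in $\Hab$ and uniformly on each disc. So its Taylor series converges near every root of unity.

The additive map $z^x\mapsto q^{x^2}$ sends multiples of $(1-z^N)^{2k}$ to multiples of $(1-q^N)^k$. It therefore carries $U$ to an element $f\in\Hab$ with $\ip f\phi=\ip U{\phi(x^2)}$. This $f$ omits all nonresidues. Expanding $\zeta^{x^2}$ in additive characters gives $\ip f{\zeta^yy^k}=O(C_\zeta^k(2k)!)$, which is a bound of the required form. The $\Pi_j^2$ vanish at $z=1$ to distinct even orders, so distinct sets $Y$ give distinct $f$. But there are only countably many strange series: each is determined by $(a,b)$ and the function $G\in\Q(z)$ of \eqref{easy}, whose derivation did not use tameness.
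\end{proof}

\section{Conclusion}
\label{conclusion}

We end with three questions that our method does not settle.

\begin{itemize}
\item Condition (i) of Theorem \ref{mainthm} uses all powers of $p$. For the series of Theorem \ref{criterion}, do the congruences \eqref{cong} with $r=1$ already force a strange identity?

\medskip

\item Theorem \ref{mainthm} assumes that most of the omitted classes are given by one quadratic condition. If a tame series omits $p/2+O(1)$ classes modulo every prime, with no assumption on which classes they are, must it be a strange series plus a Laurent polynomial? This is an analogue of the inverse large sieve problem. The second part of Theorem \ref{mainthm} corresponds to the stability results of Green and Harper \cite{GH} for that problem.

\medskip

\item By Theorem \ref{knots}, a knot with the congruences \eqref{cong} has a Kashaev invariant of polynomial growth. Is every nontrivial knot with these congruences a torus knot?
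\end{itemize}

\end{document}
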